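\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\let\eps=\varepsilon

\begin{document}

\title{Permutations with polynomially shorter twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Twins} in a permutation are two disjoint subsequences whose entries are in the same relative order. Let $t(n)$ be the largest $k$ such that all permutations of $[n]$ contain twins of length $k$. Gawron proved that $t(n)=O(n^{2/3})$ and conjectured that this is the true order of magnitude, as it is for a random permutation. We show that the conjecture fails by a power of $n$: there is an absolute constant $c>0$ such that $t(n)=O(n^{2/3-c})$. The same bound follows for twins in ordered matchings, contrary to a conjecture of Dudek, Grytczuk, and Ruci\'nski.

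The main ingredient is an exponentially large family of words, no two of which have long order-isomorphic subsequences. They improve on random words by a power of the size of the alphabet.
\end{abstract}

\maketitle

\section{Introduction}

A large combinatorial structure must contain two large disjoint parts that look alike. To bound the size of these parts from above, one needs a structure that resembles itself as little as possible, and a random one is the natural candidate. For graphs with a given number of edges this gives the right order of magnitude \cite{LLS}. In this paper we show that for permutations it does not even give the right exponent. We begin with the related problem for sequences, which enters the proof.

\subsection{Twins in sequences}
Twins in a word are two disjoint identical subsequences. Their study was started by Axenovich, Person, and Puzynina \cite{APP}. Bukh and Zhou \cite{BZ} proved that every long word of length $\ell$ over $M$ letters has twins of length $\Omega(\ell M^{-2/3})$, and related the problem to families of words with short common subsequences. The benchmark for such families is set by two independent random words of length $\ell$. For large $M$ and $\ell\to\infty$, their longest common subsequence has length about $2\ell M^{-1/2}$ \cite{KLM}.

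\subsection{Twins in permutations}
Call two sequences $(x_1,\dots,x_k)$ and $(y_1,\dots,y_k)$ \emph{similar} if for all $i,j$ the inequalities $x_i<x_j$ and $y_i<y_j$ are equivalent. \emph{Twins of length $k$} in a permutation $\pi$ are two disjoint similar subsequences with $k$ entries each. Write $t(\pi)$ for the maximum length of twins in $\pi$, and
$$t(n)=\min\{t(\pi):\pi\text{ is a permutation of }[n]\}.$$
Gawron \cite{Gawron} obtained $t(n)=O(n^{2/3})$ by counting twins in a uniformly random permutation $\Pi_n$, and proposed the following.

\begin{conj}[Gawron \cite{Gawron}]\label{conj}
$t(n)=\Theta(n^{2/3})$.
\end{conj}

In support of the conjecture, Dudek, Grytczuk, and Ruci\'nski \cite{DGR} showed that $t(\Pi_n)=n^{2/3-o(1)}$ asymptotically almost surely (a.a.s.). Bukh and Rudenko \cite{BR} sharpened this to $t(\Pi_n)=\Theta(n^{2/3})$, and also proved that $t(n)=\Omega(n^{3/5})$. Our main result is that the exponent in Conjecture \ref{conj} is too large.

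\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that
$$t(n)=O(n^{2/3-c}).$$
\end{theorem}

In \cite{DGRmatch} it was conjectured that the largest twins guaranteed in an ordered matching of size $n$ also have size $\Theta(n^{2/3})$. Twins in the matching $\{\{i,n+\pi(i)\}:i\in[n]\}$ are twins in $\pi$, so Theorem \ref{main} gives the bound $O(n^{2/3-c})$ there too.

The proof rests on words that beat the random benchmark even when their letters may be relabelled in an increasing way.

\begin{theorem}\label{words}
There are constants $\delta>0$ and $M_0\ge2$ with the following property. For every sufficiently large power $M$ of $M_0$ there are $2^M$ words over $[M]$, of a common length $\ell\le M^{30}$, no two of which have similar subsequences longer than $\ell M^{-1/2-\delta}$.
\end{theorem}

\subsection{Outline of the proof}
In Section \ref{sec:words} the letters are the leaves of a tree. At most levels of the tree a word visits a few random children of a vertex in decreasing order. It visits so few that two such words gain little from having the same orientation. At occasional levels it visits all children in increasing order. When such a level faces a decreasing part of the other word, only one of many matching pairs can be used. This saves a large constant factor, and the saving is repeated $\Theta(\log M)$ times. Two increasing parts facing each other cause a loss, which we make rare by placing them at random levels. The main difficulty is that a relabelling may match different levels of the two trees.

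Reversing the order at chosen levels of a tree is a known way to shorten common subsequences; see Beame, Blais, and Huynh-Ngoc \cite{BBH}. The use of different scales for different words appears in the work of Bukh and Ma \cite{BM}.

In Section \ref{sec:perm} we cut the unit square into vertical blocks and scatter random points in each block according to its own word. This shortens the twins that match points of different blocks, but lengthens those that match points of the same block. A second family of words, over a much larger alphabet and laid out in the other direction, removes the latter twins without helping the former.

Throughout, $C$ denotes an absolute constant whose value may change from line to line.

\section{Staircases}

\subsection{A weighted length}
A \emph{staircase} is a set of pairs of integers, any two of which are comparable in the coordinatewise order. We refer to the coordinates as rows and columns. A staircase is \emph{strict} if no two of its pairs share a row or a column. A staircase in $[N]\times[N']$ has fewer than $N+N'$ elements.

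\begin{fact}\label{stars}
Every staircase is a disjoint union $E_1\cup E_2$, where $E_1$ has at most one element in each column and $E_2$ has at most one element in each row.
\end{fact}

\begin{proof}
Let $E_1$ consist of the first element of each column. Every other element is the first one in its row, since pairs $(i^-,j)$ and $(i,j^-)$ with $i^-<i$ and $j^-<j$ are incomparable.
\end{proof}

For a nonnegative $N\times N'$ matrix $K$ define
$$\Lambda(K)=\max\sum_{e\in E}\sqrt{\alpha_e\alpha'_eK(e)}.$$
The maximum is over staircases $E$ and nonnegative weights such that the $\alpha_e$ sum to at most $1$ in each row and the $\alpha'_e$ sum to at most $1$ in each column. This is a discrete form of the functional of Deuschel and Zeitouni \cite{DZ}.

Clearly, $\Lambda$ is monotone and subadditive, and $\Lambda(xK)=\sqrt x\,\Lambda(K)$. It is unchanged by transposition and by deleting zero rows or columns. The next properties follow from the definition and the Cauchy--Schwarz inequality.

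\begin{fact}\label{basic}
\begin{enumerate}
\item[(i)] $\Lambda(K)^2\le N\sum_{j}\max_iK(i,j)\le NN'\max K$.
\item[(ii)] Cut the rows and the columns into intervals, which cuts $K$ into blocks $K_e$. Then $\Lambda(K)\le\max_E\sum_{e\in E}\Lambda(K_e)$, where $E$ runs over staircases of blocks.
\item[(iii)] If all blocks are $\ell\times\ell$ and the entries of $K_e$ are at most $\bar K(e)$, then $\Lambda(K)\le\ell\Lambda(\bar K)$.
\end{enumerate}
\end{fact}

An \emph{alignment} is a nonnegative matrix $\omega$, supported on a staircase, whose row and column sums are at most $1$. Given words $w,w'$ and an alignment $\omega$ between their alphabets, let $\Lambda_\omega(w,w')$ be the value of $\Lambda$ on the matrix with entries $\omega(w_i,w'_j)$. Similar subsequences of length $k$ give $\Lambda_\omega(w,w')\ge k$ for a suitable $0$-$1$ alignment $\omega$.

\subsection{Two lemmas on random staircases}
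We shall use McDiarmid's inequality \cite{McD}. If $X$ is a function of $m$ independent variables, and changing one of them changes $X$ by at most $d$, then
\begin{equation}\label{mcd}
\PP(X\ge\E X+t)\le\exp(-2t^2/(md^2)),
\end{equation}
and the same bound holds for the lower tail.

For $X\ge0$ put $\|X\|_3=(\E X^3)^{1/3}$ and
$$\|X\|=\sup_{t>0}t\,\PP(X>t)^{1/3}.$$
Then $\E(X1_\cA)\le\frac32\PP(\cA)^{2/3}\|X\|$ for every event $\cA$. Consequently,
\begin{equation}\label{tri}
\E X\le\tfrac32\|X\|\quad\text{and}\quad\Big\|\sum X_i\Big\|\le\tfrac32\sum\|X_i\|.
\end{equation}
If $\|X\|\le Y$ conditionally on some data that determine $Y$, then $\|X\|\le\|Y\|_3$ unconditionally.

The first lemma is proved by a level-set argument familiar from last-passage percolation (cf.\ \cite{Martin}).

\begin{lemma}\label{heavy}
Let $\cI$ be a finite linearly ordered set, and let $Y(I,j)\ge0$, for $I\in\cI$ and $j\in[n]$, be random variables. Fix a family of strict staircases in $\cI\times[n]$, closed under taking subsets, along each of which the variables are independent. Let $Z$ be the largest sum of the variables along a member of the family. Given numbers $\theta_I\ge0$, put $W=n\sum_I\theta_I$.
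\begin{enumerate}
\item[(i)] If $\PP(Y(I,j)>t)\le\theta_I\min\{1,t^{-3}\}$ for all $I,j$ and $t>0$, then $\|Z\|\le C(W^{1/2}+W^{1/3})$.
\item[(ii)] If $\PP(Y(I,j)>t)\le\theta_It^{-3}$ for all $I,j$ and $t>0$, and all members have size at most $m$, where $m\ge1$, then $\|Z\|\le C(mW)^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L_s$ be the largest size of a member on which all variables exceed $s$, and let $W_s=W\min\{1,s^{-3}\}$. The union bound gives $\PP(L_s\ge k)\le W_s^k/k!^2$, so $\E L_s^4\le C(W_s^2+W_s)$.

With probability at least $1-Wt^{-3}$ no variable exceeds $t$, and then $Z\le\int_0^tL_s\,ds$. By Minkowski's inequality, this integral has $L^4$-norm at most $C(W^{1/2}+(Wt)^{1/4})$. Hence
$$\PP(Z>t)\le C(W^2t^{-4}+Wt^{-3}).$$
For $t\ge W^{1/2}$ this is at most $C(W^{3/2}+W)t^{-3}$, and for smaller $t$ the latter bound is trivial.

(ii) Let $t_0=(W/m^2)^{1/3}$. The variables not exceeding $t_0$ contribute at most $mt_0$. To the others, divided by $t_0$, apply (i) with $Wt_0^{-3}=m^2$ in place of $W$. We get $\|Z\|\le Cmt_0$.
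\end{proof}

\begin{lemma}\label{sparse}
Let $L$ be large and let $\xi_1,\dots,\xi_L$ be i.i.d.\ elements of a finite set $\Xi$. Suppose that $\cE\subseteq\Xi^2$ satisfies $\PP((\xi_1,\xi_2)\in\cE)\le\theta^2$, where $\theta\ge L^{-1/10}$. Let $K(i,j)=1$ if $i\ne j$ and $(\xi_i,\xi_j)\in\cE$, and $K(i,j)=0$ otherwise. With probability at least $1-e^{-\sqrt L}$ the following hold.
\begin{enumerate}
\item[(i)] $\Lambda(K)\le\theta L\log^3L$.
\item[(ii)] If all row and column sections of $\cE$ have probability at most $\theta^2$, then every staircase contains at most $\theta L\log^3L$ ones of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\theta\le1$. Distinct indices differ in some binary digit, so the off-diagonal entries are covered by $O(\log L)$ sets $S\times([L]\setminus S)$. By Fact \ref{stars} and symmetry, it suffices to treat one such set, and only staircases with at most one element in each column.

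Let $\pi_i$ be the probability of the section of $\cE$ at $\xi_i$. By \eqref{mcd}, we have $\sum_{i\in S}\pi_i\le2\theta^2L$ with probability at least $1-\exp(-2L^{3/5})$. Fix the $\xi_i$, $i\in S$, so that this holds. Divide the rows into groups, where group $s$ has $2^{-s-1}<\pi_i\le2^{-s}$, except that the last group, $s=\lceil\log_2L\rceil$, takes all rows with $\pi_i\le2^{-s}$.

If group $s$ has $m$ rows, then $m2^{-s}\le4\theta^2L$. For $k=\lceil100(\theta L+2^{-s}L)\rceil$, the probability that this group contains a staircase of $k$ ones in distinct columns is at most
$$\binom Lk\binom{m+k}k2^{-sk}\le\left(\frac{e^2L(m+k)2^{-s}}{k^2}\right)^k\le2^{-k}.$$
If there is no such staircase, the group contributes at most $\min\{k,\sqrt{mk}\}\le C\theta L$ to $\Lambda$. Under the assumption of (ii), every nonempty group has $2^{-s}\le2\theta^2$, so $k\le C\theta L$. Summing over $O(\log^2L)$ cases completes the proof.
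\end{proof}

\section{Words with short similar subsequences}\label{sec:words}

In this section we prove a weighted form of Theorem \ref{words}. For words $w,w'$ of length $\ell$ over $[M]$, put
$$\Psi(w,w')=\frac{\sqrt M}{\ell}\,\max_\omega\Lambda_\omega(w,w'),$$
where $\omega$ runs over all alignments. Note that $\Psi$ is symmetric and at most $\sqrt M$.

\begin{theorem}\label{weighted}
There are constants $0<\delta\le1/10$ and $M_0\ge2$ such that for every sufficiently large power $M$ of $M_0$ there are $2^M$ words over $[M]$, of a common length $\ell\le M^{30}$, every two of which satisfy $\Psi(w,w')\le M^{-\delta}$.
\end{theorem}

\subsection{The construction}
Let $\beta=3^6$ and $b=\beta^3$. Given a positive integer $\tau$, set
$$u=90\tau,\qquad R=b^{9u},\qquad Q=\beta^{5R},\qquad\eps=\tau/R.$$
Then $\eps u\le1$ and $\eps\le1/100$. The value of $\tau$ will be fixed after Lemma \ref{induction}. Until then, the constants $C$ do not depend on it.

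Let $M_0=b^{4R}$ and $M=M_0^J$. We identify $[M]$, in its natural order, with the leaves of the $b$-ary tree of height $D=4RJ$. The leaves have height $0$.

A \emph{schedule} is a sequence $0=h_0<h_1<\dots<h_J=D$ with $4Rj\le h_j<4Rj+R$. In a \emph{random schedule}, $h_1,\dots,h_{J-1}$ are independent and uniform in these ranges. Consecutive terms differ by more than $3R$ and less than $5R$. A height $h\ge1$ is \emph{full} if $h_j<h\le h_j+u$ for some $j$, and \emph{thin} otherwise.

Given a schedule, we define a random word, called a \emph{unit} at the vertex $v$. A unit at a leaf is the corresponding letter. If $v$ has height $h\ge1$, we first make a list of children of $v$:
\begin{itemize}
\item if $h$ is thin, we list $\beta$ children, chosen uniformly at random, in decreasing order;
\item if $h$ is full, we list all $b$ children in increasing order.
\end{itemize}
Then we replace each listed child by a unit at that child or, if $h-1\in\{h_1,\dots,h_{J-1}\}$, by a concatenation of $Q$ units at that child. All these units are independent.

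The length of a unit is determined by $h$ and the schedule, and all letters below $v$ have the same expected number of occurrences. A unit at the root has length $\ell_0=b^{uJ}\beta^{D-uJ}Q^{J-1}\le M^2$, whatever the schedule.

Now fix two schedules $(h_j)$ and $(h'_j)$, to be used for the first and the second word, respectively. Let $w,w'$ be independent random words of deterministic lengths, with letters below vertices $v,v'$ of heights $h,h'$. Let $\omega$ be an alignment between the leaves below $v$ and those below $v'$. The \emph{rate} of this pair under $\omega$ is
$$\|\Lambda_\omega(w,w')\|\Big/\Big(\sqrt{|w||w'|}\;b^{-(h+h')/4}\Big).$$
The denominator is the random benchmark, so our aim is to make the rate small.

Let $f(h,q;h',q')$ be the supremum of the rate over all $\omega$ when $w$ and $w'$ are concatenations of $q$ and $q'$ independent units at $v$ and $v'$. We shall write $\rho=\max\{q/q',q'/q\}$.

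\begin{fact}\label{base}
$f(h,q;h',q')\le b^{7h/12-h'/12}$, and likewise with $h$ and $h'$ exchanged.
\end{fact}

\begin{proof}
By Fact \ref{basic}(i), $\Lambda_\omega^2\le|w|S$, where $S=\sum_j\max_c\omega(c,w'_j)$. We have $S\le|w'|$ and $\E S\le|w'|b^{h-h'}$. Hence $\E\Lambda_\omega^3\le(|w||w'|)^{3/2}b^{h-h'}$.
\end{proof}

\subsection{One step down the tree}
An alignment $\omega$ has \emph{type $(a,a')$} if there is a strict staircase $\cR$ of pairs $(r,r')$, with $r$ lying $a$ levels below $v$ and $r'$ lying $a'$ levels below $v'$, such that each pair of letters in the support of $\omega$ lies below some pair in $\cR$.

\begin{fact}\label{types}
Let $d\le h$ and $d'\le h'$. Every alignment is a sum of alignments of types $(d,a')$, $0\le a'\le d'$, and $(a,d')$, $0\le a\le d$, with at most $4b$ summands of each type.
\end{fact}

\begin{proof}
The support of $\omega$ induces a staircase on the vertices $d$ levels below $v$ and $d'$ levels below $v'$. Split it as in Fact \ref{stars}. In $E_1$, different rows span disjoint intervals of columns, in increasing order. Partition each interval into maximal subtrees. At most $2b$ of their roots lie at any given depth $a'$. Taking the $i$-th such root from each interval, if it exists, gives a strict staircase $\cR$. Treat $E_2$ symmetrically.
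\end{proof}

Call a depth $a$ \emph{thin} (\emph{full}) for $v$ if the heights $h,h-1,\dots,h-a+1$ are all thin (full). The depth $0$ is both. For such $a$, a unit at $v$ is a concatenation of $\lambda$ \emph{pieces}, where $\lambda=\beta^a$ in the thin case and $\lambda=b^a$ in the full case.

Each piece has a \emph{label}, which is a vertex $a$ levels below $v$. The labels in a unit are distinct. They decrease in the thin case and increase in the full case, and each label occurs with probability $\lambda b^{-a}$. Given the labels, the pieces are independent. A piece consists of $Q$ units at its label if $a\ge1$ and $h-a\in\{h_1,\dots,h_{J-1}\}$, and of one unit otherwise. We use primes for the corresponding notions in the second word.

The next lemma bounds the rate of two words in terms of the rates of their pieces.

\begin{lemma}\label{step}
Let $w,w'$ consist of $q,q'$ independent units, and let $\omega$ have type $(a,a')$. Assume that one of the depths $a,a'$ is thin and the other is thin or full. Put
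$$z=|a-a'|,\qquad N_0=qq'\lambda\lambda'b^{-(a+a')/2},\qquad
\nu=\max\left\{\frac{q'\lambda'b^{-a'}}{q\lambda},\ \frac{q\lambda b^{-a}}{q'\lambda'}\right\}.$$
Suppose that, under every alignment and for every $n\ge1$, one piece of either word against $n$ independent pieces of the other, all with the same label, has rate at most $gn^\eps$. Suppose also that for $n=1$ the rate is at most $g_1$.
\begin{enumerate}
\item[(i)] If $N_0\ge b^{-z/2}$, then the rate of $(w,w')$ is at most $Cb^{-z/12}(g_1+g\nu^\eps)$.
\item[(ii)] If $q=q'=1$, $a$ is full, and $a'$ is thin, then the rate is at most $g_1N_0^{-1/6}b^{-z/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We measure $\Lambda_\omega$ in multiples of the benchmark for a pair of pieces. Then one piece against $n$ pieces has norm at most $gn^{1/2+\eps}$, and at most $g_1$ if $n=1$. The benchmark for $(w,w')$ is $\sqrt{N_0}$.

Take an optimal staircase for $\Lambda_\omega(w,w')$ and discard its zero entries. Every remaining entry joins two pieces whose labels form a pair in $\cR$. If one depth is full and the other is thin, the labels come in opposite orders, so
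\begin{equation}\label{one}
\text{within a given pair of units, at most one pair of pieces is joined.}
\end{equation}
In the setting of (ii), the union bound and $|\cR|\le b^{\min\{a,a'\}}$ therefore give
$$\PP(\Lambda_\omega>t)\le|\cR|\lambda\lambda'b^{-a-a'}(g_1/t)^3\le N_0b^{-z/2}(g_1/t)^3.$$
This proves (ii).

For (i), apply Fact \ref{stars} to the induced staircase of units. By symmetry, it suffices to bound the value of staircases in which each unit of $w'$ is joined to at most one unit of $w$.

Condition on all labels in $w$. Call a piece of $w$ \emph{active} if its label appears in $\cR$, and call the corresponding label of $w'$ its \emph{partner}. Let $T$ be the number of active pieces, and put
$$T_0=q\lambda,\qquad\phi=|\cR|b^{-a},\qquad\pi'=\lambda'b^{-a'},\qquad\mu=q'\pi',\qquad N_1=\mu T_0.$$
Then $T\le T_0$ and $\E T=\phi T_0$. Also $\phi\le\min\{1,b^{a'-a}\}$ and $N_1=N_0b^{(a-a')/2}$. Together with $N_0\ge b^{-z/2}$, this gives
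\begin{equation}\label{deficit}
\phi^{1/3}N_1^{1/2}+(\phi N_1)^{1/3}\le2N_0^{1/2}b^{-z/12}.
\end{equation}
For a piece $p$ of $w$ used by the staircase, let $I(p)\subseteq[q']$ be the smallest interval containing the indices of all units of $w'$ joined to $p$. These intervals increase with $p$ and may share only endpoints. We distinguish pieces with $|I(p)|=1$ from the others.

\medskip\noindent\emph{Pieces joined to one unit.}
Consider a nonempty set $S$ of active pieces from a single unit of $w$. If one depth is full, then by \eqref{one} we need only consider singletons. Let $P'(S)$ be the probability that a unit of $w'$ contains all partners of $S$. If the $j$-th unit does, let $Y(S,j)$ be the sum of $\Lambda_\omega$ over the $|S|$ corresponding pairs of pieces. Otherwise let $Y(S,j)=0$. By \eqref{tri},
$$\PP(Y(S,j)>g_1t)\le C|S|^3P'(S)\min\{1,t^{-3}\}.$$
The pieces with $|I(p)|=1$ contribute at most a sum of variables $Y(S,j)$ in which the sets $S$ are disjoint and increasing, and the indices $j$ increase. Such variables are independent. Order the sets $S$ by their first pieces, breaking ties arbitrarily, and apply Lemma \ref{heavy}(i). The contribution has conditional norm at most
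\begin{equation}\label{V}
Cg_1(V^{1/2}+V^{1/3}),\qquad V=\mu\sum_{p\text{ active}}y_p,\qquad
y_p=\sum_{S\text{ begins with }p}|S|^3\frac{P'(S)}{\pi'}\ge1.
\end{equation}

We claim that $y_p$ has $L^{3/2}$-norm at most $C$, conditionally only on the occurrence of the label of $p$ in its unit. If one depth is full, then $y_p=1$. Otherwise, $S$ corresponds to a decreasing sequence $(r_1,r'_1),\dots,(r_k,r'_k)$ in $\cR$ whose first term is fixed. Let $t_i\ge1$ be the distance from $r_i$ to its nearest common ancestor with $r_{i+1}$, and define $t'_i$ likewise. Given that $r_1,\dots,r_i$ occur in a unit, $r_{i+1}$ occurs with probability at most $(\beta/b)^{t_i}=\beta^{-2t_i}$. The same holds in the second word. For given $t_i,t'_i$, there are at most $b^{\min\{t_i,t'_i\}}$ choices of the next term.

By Minkowski's inequality, the norm in question is thus at most $\sum_kk^3\Gamma^{k-1}$, where
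$$\Gamma=\sum_{t,t'\ge1}\beta^{3\min\{t,t'\}-4t/3-2t'}\le\sum_{t,t'\ge1}\beta^{-t/6-t'/6}=\frac14.$$
Here we used $3\min\{t,t'\}\le\frac76t+\frac{11}6t'$. This proves the claim.

Since $(\sum y_p)^{3/2}\le T_0^{1/2}\sum y_p^{3/2}$, we obtain $\E V^{3/2}\le C\phi N_1^{3/2}$ and $\E V\le C\phi N_1$. By \eqref{deficit},
\begin{equation}\label{small}
\|g_1(V^{1/2}+V^{1/3})\|_3\le Cg_1N_0^{1/2}b^{-z/12}.
\end{equation}

\medskip\noindent\emph{Pieces joined to several units.}
For $s\ge0$ with $2^s<q'$, consider the pieces satisfying $2^s\le\max I(p)-\min I(p)<2^{s+1}$. Define $k$ by $k2^s<\min I(p)\le(k+1)2^s$. Then $I(p)$ lies in the \emph{window} $(k2^s,(k+3)2^s]$. The index $k$ strictly increases with $p$ and has at most $q'/2^s$ possible values. After splitting according to $k$ modulo $3$, we may assume that the windows are disjoint.

Let $n$ be the number of units in window $k$ that contain the partner of $p$. It is binomial with mean at most $3\nu_s$, where $\nu_s=2^s\pi'$. Let $Y(p,k)$ be the value of $\Lambda_\omega$ on $p$ and this window if $n\ge2$, and $0$ otherwise. The pieces under consideration contribute at most a sum of the $Y(p,k)$ along a strict staircase, and along it these variables are independent.

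Suppose first that $\nu_s\le1$. Given $n$, we have $\|Y(p,k)\|\le\frac32ng_1$. Since $\E(n^31_{n\ge2})\le C\nu_s^2$,
$$\PP(Y(p,k)>g_1t)\le C\nu_s^2\min\{1,t^{-3}\}.$$
Lemma \ref{heavy}(i) applies with $W\le CT\mu\nu_s\le CV\nu_s$. Summing over these $s$ gives the bound \eqref{V} again, and hence \eqref{small}.

Now suppose that $\nu_s>1$. Then $\|Y(p,k)\|\le Cg\nu_s^{1/2+\eps}$. After dividing by this bound, Lemma \ref{heavy}(ii) applies with $W\le T\mu/\nu_s$ and $m=\min\{T_0,\mu/\nu_s\}$. Averaging over the labels of $w$, we bound the norm of the contribution by
$$Cg\nu_s^{1/2+\eps}\left(\frac{m\phi N_1}{\nu_s}\right)^{1/3}
=Cg\phi^{1/3}N_1^{1/2}\,\nu_s^\eps\min\left\{\frac{\nu_s}{\nu_*},\frac{\nu_*}{\nu_s}\right\}^{1/6},$$
where $\nu_*=\mu/T_0\le\nu$. As $\eps\le1/100$, the sum over $s$ is at most $Cg\phi^{1/3}N_1^{1/2}\nu^\eps$. Together with \eqref{deficit} and \eqref{small}, this proves (i).
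\end{proof}

\subsection{The induction}
We keep track of two quantities, both of which are functions of the schedules:
\begin{align*}
F(h,h')&=\sup\big\{\rho^{-\eps}f(h,q;h',q'):\ \max\{q,q'\}\ge Q\big\},\\
G(h,h')&=\sup_{n\ge1}\max\big\{\beta^{u/6}f(h,1;h',1),\ n^{-\eps}f(h,1;h',n),\ n^{-\eps}f(h,n;h',1)\big\}.
\end{align*}
The factor $\beta^{u/6}$ records the saving made when full heights face thin ones.

\begin{lemma}\label{rec}
Let $1\le j,k<J$.
\begin{enumerate}
\item[(i)] If $h=h_j+u+d\le h_{j+1}$ and $h'=h'_k+u+d'\le h'_{k+1}$, where $d,d'\ge1$, then
$$F(h,h')\le C\sum_{(a,a')}b^{-|a-a'|/12-\eps\min\{a,a'\}}G(h-a,h'-a').$$
The sum is over the types listed in Fact \ref{types}.
\item[(ii)] If $h=h_j+u$ and $h'=h'_k+u+m\le h'_{k+1}$, where $m\ge0$, then
$$G(h,h')\le CQ^\eps\sum_{0\le a'<m}b^{-|u-a'|/12}F(h_j,h'-a')+Cb^{3u-m/12}F(h_j,h'_k).$$
The same holds with the two words exchanged.
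\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we decompose $\omega$ by Fact \ref{types}, apply Lemma \ref{step} to each summand, and add the bounds using \eqref{tri}.

(i) Both depths are thin and less than $5R$, so $N_0\ge Q\beta^{-(a+a')/2}\ge1$. Also $\nu\le\rho b^{-\min\{a,a'\}}$. The pieces are single units, so we may take $g=G(h-a,h'-a')$ and $g_1=\beta^{-u/6}g$. It remains to note that
$$\beta^{-u/6}=b^{-5R\eps}\le b^{-\eps\min\{a,a'\}}.$$

(ii) Use Fact \ref{types} with $d=u$ and $d'=m$. Now $a$ is full and $a'$ is thin. Hence $N_0\ge b^{a/2}\beta^{-a'/2}\ge b^{-z/2}$ and $\nu\le\rho$.

For a type $(u,a')$ with $a'<m$, a piece of the first word consists of $Q$ units of height $h_j$, and a piece of the second is one unit of height $h'-a'$. So we may take $g=g_1=Q^\eps F(h_j,h'-a')$. Lemma \ref{step}(i) gives the required bound for the last two terms in the definition of $G$. For $q=q'=1$ we have
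$$N_0=\beta^u\beta^{(u-a')/2}\ge\beta^ub^{-z/6},$$
and Lemma \ref{step}(ii) bounds the rate by $g_1\beta^{-u/6}b^{-z/12}$, as required for the first term.

For a type $(a,m)$, split the alignment between two labels into at most $b^{2u}$ parts, according to the ancestors of the letters at heights $h_j$ and $h'_k$. Restricted to such an ancestor, $n$ pieces become $nQ$ independent units, and the benchmark does not increase. So we may take $g=g_1=\frac32b^{2u}F(h_j,h'_k)$. By Lemma \ref{step}(i), these types contribute to $G$ at most
$$C\beta^{u/6}b^{2u}F(h_j,h'_k)\sum_{a=0}^ub^{(a-m)/12}\le Cb^{3u-m/12}F(h_j,h'_k).\qedhere$$
\end{proof}

From now on the two schedules are random and independent. For a constant $A\ge1$ define
$$\Theta(h)=b^{-\eps h/2}(AQ^\eps)^j\qquad\text{for }h_j<h\le h_{j+1},$$
and define $\Theta'$ in the same way from the second schedule.

\begin{lemma}\label{induction}
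There is a constant $A$, independent of $\tau$, with the following property. Let $0\le j,k<J$, and condition on $h_{j+1},\dots,h_J$ and on $h'_k,\dots,h'_J$. If $h=h_{j+1}$ and $h'_k+u<h'\le h'_{k+1}$, then
$$\|F(h,h')\|_3\le b^{5R}\,\Theta(h)\Theta'(h').$$
The same holds with the two words exchanged.
\end{lemma}

\begin{proof}
We use induction on $j+k$. If $j=0$ or $k=0$, one of the heights is less than $5R$, and the bound follows from Fact \ref{base}.

Let $j,k\ge1$, and condition for the moment also on $h_j$. Suppose that $x=h_j+u$ and $x'=h'_k+u+m\le h'_{k+1}$. The induction hypothesis applies to every term in Lemma \ref{rec}(ii); for the last term we condition on $h'_{k-1}$ and average. We have
\begin{gather*}
\Theta(h_j)=\frac{b^{\eps u/2}}{AQ^\eps}\Theta(x),\qquad
\Theta'(h'_k)\le b^{\eps(u+m)/2}\Theta'(x'),\\
\Theta'(x'-a')=b^{\eps a'/2}\Theta'(x')\quad\text{for }0\le a'<m.
\end{gather*}
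Since $\eps u\le1$ and $\eps\le1/100$, Minkowski's inequality gives
\begin{equation}\label{Gbound}
\|G(x,x')\|_3\le\frac CA\,b^{5R}\Theta(x)\Theta'(x')\big(1+b^{3u-m/16}\big).
\end{equation}
Symmetrically, \eqref{Gbound} holds when $x'=h'_k+u$ and $x=h_j+u+m\le h_{j+1}$.

Substitute this into Lemma \ref{rec}(i). For the type $(a,a')$ we have $m=d-a+d'-a'$ and, with $z=|a-a'|$,
$$b^{-\eps\min\{a,a'\}}\Theta(h-a)\Theta'(h'-a')=b^{\eps z/2}\Theta(h)\Theta'(h').$$
Moreover $z+m\ge|d-d'|$, and each value of $z$ comes from at most four types. Thus, still conditionally on $h_j$,
$$\|F(h,h')\|_3\le\frac CA\,b^{5R}\Theta(h)\Theta'(h')\big(1+b^{3u-|d-d'|/32}\big).$$

Finally, we average over $h_j$. The numbers $d'$, $\Theta(h)$, and $\Theta'(h')$ are fixed, while $d$ is uniform on $R=b^{9u}$ consecutive integers. So the last factor has $L^3$-norm at most $C$. The resulting constant depends on neither $A$ nor $\tau$, and we take $A$ at least as large as it.
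\end{proof}

Now fix $\tau$ so that $\beta^\tau\ge2A$. Then
$$\Theta(D)\le(b^{-2\tau}A\beta^{5\tau})^J=(A\beta^{-\tau})^J\le2^{-J},$$
and likewise for $\Theta'(D)$. Lemma \ref{induction} with $j=k=J-1$ yields
\begin{equation}\label{top}
\|F(D,D)\|_3\le b^{5R}4^{-J}.
\end{equation}

\subsection{From two words to many}
The bound \eqref{top} concerns an alignment chosen before the words. Two rounds of concatenation make it hold for all alignments and for many words at once.

\begin{proof}[Proof of Theorem \ref{weighted}]
Define $\delta$ by $M_0^{2\delta}=2$, and put $\gamma=2^{-J}=M^{-2\delta}$. Let $w$ be a concatenation of $M^8$ independent units at the root, all following one random schedule. Let $w'$ be an independent copy of $w$, and put $\ell_1=M^8\ell_0$. We first show that, for large $J$,
\begin{equation}\label{psi}
\|\Psi(w,w')\|_3\le\gamma.
\end{equation}

Fix the schedules and an alignment $\omega$. By \eqref{tri}, $\E\Lambda_\omega\le\frac32F(D,D)\ell_1M^{-1/2}$. Define $\tilde\Lambda_\omega$ like $\Lambda_\omega$, but requiring all weights $\alpha_e,\alpha'_e$ on the staircase to be at least $M^{-2}$. Then
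$$\tilde\Lambda_\omega\le\Lambda_\omega\le\tilde\Lambda_\omega+2\ell_1/M.$$
In $\tilde\Lambda_\omega$ each position is used at most $M^2$ times, so changing one unit changes it by at most $\ell_0M^2$. By \eqref{mcd}, it exceeds its mean by $\ell_1/M$ with probability at most $e^{-M^2}$.

Rounding the entries of an alignment down to multiples of $M^{-2}$ changes $\Lambda_\omega$ by at most $\ell_1/M$, and there are $e^{O(M\log M)}$ rounded alignments. So, with probability at least $1-e^{-M}$,
$$\Psi(w,w')\le\tfrac32F(D,D)+4M^{-1/2}.$$
Since $\Psi\le\sqrt M$ always, \eqref{psi} follows from \eqref{top}.

With probability at least $1/2$, the word $w$ satisfies $\E(\Psi(w,w')^3\mid w)\le2\gamma^3$. Let $\mathcal D$ be the law of $w$ conditioned on this event. For every $w$ in the support of $\mathcal D$, and $w'$ drawn from $\mathcal D$,
$$\PP(\Psi(w,w')>2^s\gamma)\le4\cdot8^{-s}.$$

Form $2^M$ independent words, each a concatenation of $M^{20}$ independent samples from $\mathcal D$. Consider two of them, and the sequence of all their $L=2M^{20}$ factors. For each integer $s\ge0$ with $2^s\gamma\le\sqrt M$, apply Lemma \ref{sparse}(ii) to the event $\Psi>2^s\gamma$, with $\theta=2\cdot8^{-s/2}\ge M^{-3/2}$. With probability at least $1-Me^{-M^{10}}$, the sum of $\Psi$ along every staircase of pairs of factors, one from each word, is at most
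$$\gamma L+\sum_s2^{s+1}\gamma\cdot2\cdot8^{-s/2}L\log^3L\le C\gamma L\log^3L.$$
By Fact \ref{basic}(ii), the two words then have $\Psi\le C\gamma\log^3L\le M^{-\delta}$. A union bound over all pairs completes the proof.
\end{proof}

\section{Permutations with short twins}\label{sec:perm}

From the previous section we need only Theorem \ref{weighted} and its constants $\delta$ and $M_0$. All other symbols are free to be reused.

\subsection{Twins in a Poisson process}
As in \cite{BR}, we obtain permutations from random points in the unit square, but our points are not uniform. Divide the $x$-axis into $N_x$ equal \emph{$x$-cells} and the $y$-axis into $N_y$ equal \emph{$y$-cells}. Let $\rho(i,j)\ge0$ be a step function on the resulting grid, and consider a Poisson process of intensity $n\rho$.

Twins of length $k$ correspond to sets of $k$ ordered pairs $(P_s,P'_s)$, with all $2k$ points distinct, such that the map $P_s\mapsto P'_s$ preserves the order of both coordinates. Given $\cA\subseteq[N_x]^2$ and $\cB\subseteq[N_y]^2$, we speak of \emph{$(\cA,\cB)$-twins} if for each $s$ the $x$-cells of $(P_s,P'_s)$ form a pair in $\cA$ and the $y$-cells form a pair in $\cB$. For an alignment $\omega$ supported in $\cB$, put
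$$K_\omega(i,i')=\frac{1_\cA(i,i')}{N_y}\sum_{j,j'}\omega(j,j')\rho(i,j)\rho(i',j').$$
The next lemma is a non-uniform version of Gawron's first moment estimate.

\begin{lemma}\label{moment}
Suppose that $\Lambda(K_\omega)\le\gamma N_x$ for all alignments $\omega$ supported in $\cB$. If $k\ge\max\{N_x,N_y\}$, then the expected number of $(\cA,\cB)$-twins of length $k$ is at most $(C\gamma^2n^2/k^3)^k$. The same holds with the axes exchanged.
\end{lemma}

\begin{proof}
The pairs of $x$-cells of the twins form a staircase, with multiplicities $k_{ii'}$ summing to $k$. These multiplicities are determined by their row sums $k_i$ and column sums $k'_{i'}$. So there are at most $4^{N_x+k}\le16^k$ choices for them. The same goes for the multiplicities $m_{jj'}$ of the pairs of $y$-cells, with row and column sums $m_j$ and $m'_{j'}$. Fix both sets of multiplicities, and let $\omega$ be the alignment with nonzero entries
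$$\omega(j,j')=m_{jj'}/\max\{m_j,m'_{j'}\}.$$

Place $k$ labelled pairs of points independently and uniformly in prescribed cells having these multiplicities. The orders of the $x$-coordinates agree with probability
$$p_x=\frac{\prod k_{ii'}!}{\prod k_i!\prod k'_{i'}!}.$$
Independently, the orders of the $y$-coordinates agree with the analogous probability $p_y$. From $(m/e)^m\le m!\le m^m$ and the AM--GM inequality we get
$$p_y\le e^{2k}\prod\left(\frac{\omega(j,j')}{\min\{m_j,m'_{j'}\}}\right)^{m_{jj'}}
\le\left(\frac{2e^2N_y}k\right)^k\prod\omega(j,j')^{m_{jj'}},$$
because $\sum m_{jj'}/\min\{m_j,m'_{j'}\}\le2N_y$.

There are $k!/\prod k_{ii'}!$ ways to assign $x$-cells to the labelled pairs. Using the bound on $p_y$, we may sum over their $y$-cells without any restriction. Hence the expected number of twins with these multiplicities is at most
\begin{multline*}
\frac1{k!}\left(\frac n{N_xN_y}\right)^{2k}\frac{k!}{\prod k_{ii'}!}\,p_x\left(\frac{2e^2N_y}k\right)^k\prod\big(N_yK_\omega(i,i')\big)^{k_{ii'}}\\
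\le\left(\frac{Cn^2}{kN_x^2}\right)^k\prod\left(\frac{K_\omega(i,i')}{k_ik'_{i'}}\right)^{k_{ii'}}.
\end{multline*}
Take the weights $\alpha_{ii'}=k_{ii'}/k_i$ and $\alpha'_{ii'}=k_{ii'}/k'_{i'}$. By the AM--GM inequality, the last product equals
$$\prod\left(\frac{\sqrt{\alpha_{ii'}\alpha'_{ii'}K_\omega(i,i')}}{k_{ii'}}\right)^{2k_{ii'}}\le\left(\frac{\Lambda(K_\omega)}k\right)^{2k}.\qedhere$$
\end{proof}

\subsection{The construction}
Let $M$ be a large power of $M_0$, and set
$$M'=M^{\lceil3/\delta\rceil},\qquad q=(M')^2,\qquad N=q^3,\qquad L=N^{60},\qquad n=N^{100}.$$
Theorem \ref{weighted} provides a family of words of length $\ell$ over $[M]$ and a family of words of length $\ell'$ over $[M']$. Put $N_x=L\ell$ and $N_y=L\ell'$. Both are at most $N^{65}$.

Group the $x$-cells into $L$ \emph{vertical blocks} of $\ell$ consecutive cells. Write $L$ distinct words of the first family along these blocks, so that each $x$-cell $i$ receives a letter $w_i\in[M]$. Give each vertical block $A$ an independent uniform \emph{colour} $\kappa_A\in\Z_N$, and write $\kappa_i$ for the colour of the block containing $i$.

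Group the $y$-cells into $L$ \emph{horizontal blocks} of $\ell'$ consecutive cells. Group these blocks into $M$ equal consecutive \emph{strips}, numbered by $[M]$ in increasing order. For each horizontal block $B$ and each $a\in[q]$, choose a word $v_{B,a}$ of the second family and a shift $s_{B,a}\in\Z_N$, all uniformly and independently. If $j$ is the $t$-th cell of $B$, define a probability measure on $\Z_N$ by
$$\mu_j(\kappa)=\frac1q\,\big|\{a\in[q]:s_{B,a}+v_{B,a}(t)=\kappa\}\big|.$$
Finally, let
$$\rho(i,j)=\begin{cases}MN\mu_j(\kappa_i)&\text{if $j$ lies in the strip $w_i$,}\\0&\text{otherwise.}\end{cases}$$

Thus each horizontal block carries a superposition of $q$ shifted words. This is enough to make the distribution of pairs of distinct colours nearly uniform, yet the ranges of colours in two blocks are usually disjoint. To state this precisely, let $Z(B,B')$ be the number of pairs $(a,a')$ such that $s_{B,a}-s_{B',a'}$ is congruent to an integer of absolute value less than $M'$.

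\begin{claim}\label{good}
A.a.s., as $M\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] The integral of $\rho$ is at least $1/2$, every colour is given to at most $2L/N$ vertical blocks, and the words $v_{B,a}$ are distinct.
\item[(ii)] For every $\cE\subseteq\Z_N^2$, the $0$-$1$ matrix indicating the pairs $A\ne A'$ with $(\kappa_A,\kappa_{A'})\in\cE$ has $\Lambda\le\sqrt{|\cE|/N^2}\,L\log^3L$.
\item[(iii)] For every $\cE\subseteq\Z_N^2$ and every alignment $\omega$ on $[N_y]^2$,
$$\sum_{j,j'}\omega(j,j')\,(\mu_j\times\mu_{j'})(\cE)\le\frac{|\cE|}{N^2}\sum_{j,j'}\omega(j,j')+2q^{-1/3}N_y.$$
\item[(iv)] $Z(B,B')<10^6$ whenever $B\ne B'$, and every staircase contains at most $\sqrt{2/M'}\,L\log^3L$ pairs $B\ne B'$ with $Z(B,B')>0$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Given the horizontal data, the averages of $\rho$ over the vertical blocks are independent, have mean $1$, and lie in $[0,MN]$. So the first two assertions follow from \eqref{mcd}. The third holds because $(Lq)^2=o(2^{M'})$.

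(ii) Apply Lemma \ref{sparse}(i) to each of the fewer than $2^{N^2}$ nonempty sets $\cE$, and take a union bound.

(iii) Fix $\cE$. For any cells $j,j'$, in the same block or not, $(\mu_j\times\mu_{j'})(\cE)$ has mean at most $|\cE|/N^2+1/q$. It depends on at most $2q$ independent pairs $(s_{B,a},v_{B,a})$, each of which affects it by at most $2/q$. Call a pair of blocks \emph{bad} if this quantity exceeds $|\cE|/N^2+q^{-1/3}$ for some cells $j,j'$ in them. By \eqref{mcd}, a given pair is bad with probability at most
$$(\ell')^2\exp(-q^{1/3}/16)\le q^{-2}.$$
By \eqref{mcd} and Lemma \ref{sparse}(i), with probability at least $1-2e^{-\sqrt L}$ there are at most $L/q$ bad diagonal pairs, and the indicator matrix of the other bad pairs has $\Lambda\le(L/q)\log^3L$.

The block sums of $\omega$, divided by $\ell'$, form an alignment on $[L]^2$. We may use its entries as both $\alpha$ and $\alpha'$ in the definition of $\Lambda$. It follows that $\omega$ has total mass at most $(N_y/q)(1+\log^3L)\le q^{-1/3}N_y$ on bad pairs. This gives the inequality for $\cE$, and a union bound gives it for all $\cE$.

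(iv) Given the data of either block, $Z(B,B')>0$ with probability at most $2M'q^2/N=2/M'$. So the second assertion follows from Lemma \ref{sparse}(ii). If $Z(B,B')\ge10^6$, then among the pairs counted there are $1000$ with distinct $a$ or $1000$ with distinct $a'$. The corresponding events are independent, so this has probability at most $(2/M')^{1000}=o(L^{-2})$.
\end{proof}

Fix an outcome satisfying Claim \ref{good}.

\subsection{Twins across and within blocks}
We first verify the assumption of Lemma \ref{moment} for twins that match different vertical blocks.

\begin{claim}\label{across}
Let $\cA$ consist of the pairs of $x$-cells lying in different vertical blocks. Then $\Lambda(K_\omega)\le3M^{-\delta}N_x$ for every alignment $\omega$ on $[N_y]^2$.
\end{claim}

\begin{proof}
For strips $c,c'$ put
$$\bar\omega(c,c')=\frac M{N_y}\sum_{j\in c,\,j'\in c'}\omega(j,j'),\qquad
\Omega_{cc'}(\kappa,\kappa')=\frac{MN^2}{N_y}\sum_{j\in c,\,j'\in c'}\omega(j,j')\mu_j(\kappa)\mu_{j'}(\kappa').$$
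Then $\bar\omega$ is an alignment on $[M]^2$, and for $(i,i')\in\cA$,
\begin{equation}\label{split}
K_\omega(i,i')=M\Omega_{w_iw_{i'}}(\kappa_i,\kappa_{i'})\le M\bar\omega(w_i,w_{i'})+r(\kappa_i,\kappa_{i'}),
\end{equation}
where $r=M\sum_{c,c'}(\Omega_{cc'}-\bar\omega(c,c'))_+$.

Distinct vertical blocks carry distinct words. By Fact \ref{basic}(ii) and Theorem \ref{weighted}, the first term in \eqref{split} contributes at most
$$\sqrt M\cdot2L\cdot\ell M^{-1/2-\delta}=2M^{-\delta}N_x.$$

For the second term, apply Claim \ref{good}(iii) to the restriction of $\omega$ to $c\times c'$, with $\cE=\{\Omega_{cc'}>\bar\omega(c,c')\}$. It shows that the mean of $(\Omega_{cc'}-\bar\omega(c,c'))_+$ over $\Z_N^2$ is at most $2Mq^{-1/3}$. So the mean of $r$ is at most $2M^4q^{-1/3}\le M^{-4}$.

The set $\cE_s=\{r>2^sM^{-4}\}$ therefore has density at most $2^{-s}$, and it is empty if $2^s>N^2$. Moreover,
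$$r\le M^{-4}+\sum_{s\ge0}2^{s+1}M^{-4}1_{\cE_s}.$$
By Claim \ref{good}(ii) and Fact \ref{basic}(iii), the second term in \eqref{split} contributes at most $CM^{-2}N_x\log^4L\le M^{-\delta}N_x$.
\end{proof}

For twins within vertical blocks we exchange the axes.

\begin{claim}\label{within}
Let $\omega$ be an alignment on $[N_x]^2$, supported on pairs of cells in the same vertical block. Let
$$K(j,j')=\frac1{N_x}\sum_{i,i'}\omega(i,i')\rho(i,j)\rho(i',j')$$
if $j,j'$ lie in different horizontal blocks, and $K(j,j')=0$ otherwise. Then $\Lambda(K)\le N_y/M$.
\end{claim}

\begin{proof}
Let $j$ be the $t$-th cell of $B$, and let $j'$ be the $t'$-th cell of $B'\ne B$. The mass of $\omega$ in one vertical block is at most $\ell$. Hence, by Claim \ref{good}(i),
\begin{align*}
K(j,j')&\le\frac{M^2N^2}L\sum_A\mu_j(\kappa_A)\mu_{j'}(\kappa_A)
\le2M^2N\sum_\kappa\mu_j(\kappa)\mu_{j'}(\kappa)\\
&=2M^2q\,\big|\{(a,a'):s_{B,a}+v_{B,a}(t)=s_{B',a'}+v_{B',a'}(t')\}\big|.
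\end{align*}
Only the $Z(B,B')$ pairs $(a,a')$ with close shifts can contribute. For each of them, the equation says that the two letters differ by a fixed integer. This defines an alignment on $[M']^2$, and the two words are distinct. By Theorem \ref{weighted}, the block $(B,B')$ of $K$ thus has
$$\Lambda\le M\sqrt{2q}\;Z(B,B')\,\ell'(M')^{-1/2-\delta}.$$
Now use Fact \ref{basic}(ii) and Claim \ref{good}(iv). Since $\sqrt q=M'$ and $(M')^{-\delta}\le M^{-3}$, we obtain
$$\Lambda(K)\le CM(M')^{-\delta}N_y\log^3L\le N_y/M.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a Poisson process of intensity $n\rho$, and let $k=\lceil n^{2/3}M^{-\delta/2}\rceil$. Then $k\ge N^{66}\ge\max\{N_x,N_y\}$. By Claims \ref{across} and \ref{within}, Lemma \ref{moment} applies with $\gamma=3M^{-\delta}$, and $\gamma^2n^2/k^3\to0$. So a.a.s.\ there are no twins of length $k$ of either of the following kinds:
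\begin{itemize}
\item the two points of each pair lie in different vertical blocks;
\item the two points of each pair lie in the same vertical block and in different horizontal blocks.
\end{itemize}

Since $\rho\le MN$, the expected number of pairs of points sharing both a vertical and a horizontal block is at most
$$L^2(nMN/L^2)^2\le N^{84}=o(n).$$
Delete one point from each such pair. A.a.s.\ at least $n/4$ points remain, and their coordinates are distinct, so they define a permutation. Any twins of length $2k$ in it would contain twins of length $k$ of one of the two kinds above. Therefore
$$t(\lfloor n/4\rfloor)<2k=O(n^{2/3-c}),\qquad\text{where }c=\frac{\delta}{1200\lceil3/\delta\rceil}.$$
The values of $n$ covered by this argument form a geometric progression. As $t$ is nondecreasing, the bound extends to all $n$.
\end{proof}

\section{Concluding Remarks}

The constant $c$ given by our proof is extremely small, mainly because $R$ has to be large enough for two runs of full heights to meet only rarely. We made no attempt to optimize it. Together with the lower bound of Bukh and Rudenko, Theorem \ref{main} gives
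$$\frac35\le\liminf_{n\to\infty}\frac{\log t(n)}{\log n}\le\limsup_{n\to\infty}\frac{\log t(n)}{\log n}<\frac23,$$
and the true exponent remains unknown.

\begin{prob}
Does $\log t(n)/\log n$ converge, and if so, to what value?
\end{prob}

Let $t^{(r)}(n)$ be the largest length of $r$ disjoint, pairwise similar subsequences guaranteed in a permutation of $[n]$. It was conjectured in \cite{DGRmult} that $t^{(r)}(n)=\Theta(n^{r/(2r-1)})$, which is the order for a random permutation. Theorem \ref{main} refutes the case $r=2$, but our words are designed to be compared two at a time.

\begin{prob}
Is it true that for every $r\ge3$ there is $c_r>0$ with $t^{(r)}(n)=O(n^{r/(2r-1)-c_r})$?
\end{prob}

Finally, the question behind Theorem \ref{words} seems interesting in its own right.

\begin{prob}
What is the supremum of the constants $\delta$ for which Theorem \ref{words} holds, if the length of the words may be any fixed power of $M$?
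\end{prob}

\end{document}
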